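\documentclass[preprint, 12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newdefinition{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lek}{\preceq_{\K}}
\newcommand{\nf}[1]{\mathrel{\downarrow_{#1}}}
\DeclareMathOperator{\tp}{ga-tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\NF}{NF}

\begin{document}

\begin{frontmatter}

\title{Morley Sequences and the Good$^+$ Property of Frames in Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Much of Shelah's theory of good frames is carried out under an additional hypothesis called good$^+$. It has not been known whether this hypothesis can fail, nor whether it is needed for successful frames. We answer both questions in ZFC. In the setting where the hypothesis is normally used, it is redundant:

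\begin{theorem}\label{main theorem}
Every weakly successful good $\lambda$-frame is good$^+$.
\end{theorem}

Consequently the successor of a successful frame always carries the original strong substructure relation. On the other hand, good$^+$ does not follow from the axioms of a good frame:

\begin{theorem}\label{example theorem}
For every infinite cardinal $\lambda$ there is an abstract elementary class $\K$ with $\LS(\K)=\lambda$ which has arbitrarily large models, is categorical in $\lambda$, and has a type-full good $\lambda$-frame that is not good$^+$. Moreover, over the model of cardinality $\lambda$ there are two distinct Galois types which agree on every subset of cardinality less than $\lambda$.
\end{theorem}
\end{abstract}

\begin{keyword}
abstract elementary classes \sep good frames \sep uniqueness triples \sep towers \sep saturated models
\MSC[2020] 03C48 \sep 03C45
\end{keyword}

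\end{frontmatter}

In a stable first-order theory $T$, a Morley sequence of length $\lambda^+>|T|$ remains a Morley sequence over any $\lambda$ new parameters, once a proper initial segment has been discarded. The proof rests on the finite character of forking. In abstract elementary classes (AECs), the local substitute for superstability is a good $\lambda$-frame \cite[Chapter II]{Sh}, whose axioms do not include finite character. Shelah therefore isolated a weak form of the statement about Morley sequences as a separate property. We give it as in \cite[Definition 2.13]{BV-HS}.

\begin{definition}[{\cite[III.1.3]{Sh}}]\label{goodplus}
A good $\lambda$-frame on $\K$ is \emph{good$^+$} if there do not exist increasing continuous chains $\langle M_i\mid i<\lambda^+\rangle$ and $\langle N_i\mid i<\lambda^+\rangle$ in $\K_\lambda$, a basic type $p$ over $M_0$, and elements $a_{i+1}\in M_{i+2}$ such that for all $i<\lambda^+$:
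\begin{enumerate}
\item $M_i\lek N_i$;
\item $\tp(a_{i+1}/M_{i+1};M_{i+2})$ is a non-forking extension of $p$, while the type $\tp(a_{i+1}/N_0;N_{i+2})$ is not;
\item $\bigcup_{j<\lambda^+}M_j$ is saturated.
\end{enumerate}
\end{definition}

This property matters when one passes from $\lambda$ to $\lambda^+$. From a successful good $\lambda$-frame, Shelah builds a good $\lambda^+$-frame on the saturated models of cardinality $\lambda^+$. In doing so he replaces $\lek$ by an apparently stronger relation $\preceq^{\NF}$. The hypothesis good$^+$ guarantees that the two relations agree, so that the new frame describes the class one started with. For this reason ``successful'' and ``good$^+$'' are assumed together in most of \cite[Chapter III]{Sh}, and both occur in the categoricity transfers of \cite{ShV-multi} and \cite{V-spectrum}.

Earlier derivations of good$^+$ either concern particular frames, as in \cite[III.1]{Sh}, or use information about larger models. Jarden \cite{Ja} shows that $\preceq^{\NF}$ and $\lek$ agree for a weakly successful frame if one also has amalgamation in $\lambda^+$ and $(\lambda,\lambda^+)$-tameness. Vasey \cite{V-two} works with $2^\lambda<2^{\lambda^+}$ and a second good frame in $\lambda^+$. On the negative side, Boney and Vasey \cite{BV-HS} found the first good frame that is not weakly successful. To our knowledge no good frame was known to fail good$^+$, and it was not known whether successful frames must satisfy it.

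Theorems \ref{main theorem} and \ref{example theorem} settle both points. They give the implications
\[
\text{successful}\ \Longrightarrow\ \text{weakly successful}\ \Longrightarrow\ \text{good}^+\ \Longrightarrow\ \text{good},
\]
where the middle one is new and the last one cannot be reversed. Theorem \ref{main theorem} assumes nothing about models of cardinality above $\lambda$ and nothing about cardinal arithmetic.

The method behind Theorem \ref{main theorem} comes from VanDieren \cite{Va}. To transfer symmetry from $\mu^+$ to $\mu$, she extends a tower of models of cardinality $\mu$ through $\mu^+$ many stages, obtaining a tower of models of cardinality $\mu^+$. A given element is then located at a bounded level of a large tower, and this is reflected to a tower of small models. In \cite{Va} the large towers are controlled by superstability and symmetry in $\mu^+$. We have no such hypotheses. Instead we choose the extensions so that the top of the large tower is the whole saturated model. This lets us carry a Morley sequence past the limit stages of a chain. At successor stages we use a weight argument of the kind found in \cite[III.5]{Sh} and in Jarden and Sitton \cite{JaSi}. The example in Theorem \ref{example theorem} is built from torsors for groups of exponent two, a device due to Hart and Shelah \cite{HS}.

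Section \ref{sec:background} fixes the terminology and states what we quote from \cite{Sh}. The tower construction is in Section \ref{sec:towers}. Section \ref{sec:warm-up} shows how a long Morley sequence passes over a single uniqueness triple, and Section \ref{sec:main} iterates this to prove Theorem \ref{main theorem}. Section \ref{sec:example}, which uses only the definitions, proves Theorem \ref{example theorem}. The last section records some consequences and a question that remains open.

\section{Background}\label{sec:background}

Recall from \cite[II.2.1]{Sh} that a \emph{good $\lambda$-frame} $\s$ consists of the following.
\begin{itemize}
\item An AEC $\K$ with $\LS(\K)\leq\lambda$ such that $\K_\lambda$ has amalgamation, joint embedding, no maximal models and a superlimit model.
\item For each $M\in\K_\lambda$, a set of at most $\lambda$ non-algebraic Galois types over $M$, called \emph{basic}. They are \emph{dense}: every proper extension of $M$ in $\K_\lambda$ realizes one of them.
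\item A relation ``$p$ does not fork over $M$'', for $M\lek N$ in $\K_\lambda$ and $p$ basic over $N$. It satisfies invariance, monotonicity, transitivity, and existence and uniqueness of non-forking extensions of basic types, as well as the three axioms below.
\end{itemize}
Let $\langle M_j\mid j\leq\delta\rangle$ be increasing and continuous in $\K_\lambda$, with $\delta<\lambda^+$ a limit ordinal. \emph{Local character} says that a basic type over $M_\delta$ does not fork over some $M_j$ with $j<\delta$. \emph{Continuity} says that a type over $M_\delta$ does not fork over $M_0$ if this is true of its restriction to each $M_j$, $j<\delta$. \emph{Symmetry} concerns elements $a_1,a_2$ with basic types over $M$. It says that if the type of $a_2$ over some model containing $M$ and $a_1$ does not fork over $M$, then the same holds with $a_1$ and $a_2$ exchanged. The frame is \emph{type-full} if every non-algebraic type is basic.

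From here to the end of Section \ref{sec:main}, $\s$ is a good $\lambda$-frame on $\K$. Then $\K$ is stable in $\lambda$ \cite[II.4.2]{Sh}, so it has a saturated model $\C$ of cardinality $\lambda^+$. Every model in $\K_{\lambda^+}$ embeds into $\C$, and isomorphisms between $\K$-submodels of $\C$ of cardinality $\lambda$ extend to automorphisms of $\C$. We take the universe of $\C$ to be $\lambda^+$. Unless we say otherwise, a \emph{model} is a $\K$-submodel of $\C$ of cardinality $\lambda$, and types are computed in $\C$.

\begin{definition}
Let $P\lek Q$ be models and let $e\in Q$ have a basic type over $P$. Then $(P,Q,e)$ is a \emph{uniqueness triple} if the following holds. Whenever $P\lek R$, $f\in\Aut_P(\C)$, and both $\tp(e/R)$ and $\tp(f(e)/R)$ do not fork over $P$, the map $(f\restriction Q)\cup\id_R$ extends to an automorphism of $\C$. The frame is \emph{weakly successful} if for every model $P$ and every $e$ with a basic type over $P$ there is such a $Q$.
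\end{definition}

This is the usual definition \cite[II.5.3, III.1.1]{Sh}, written inside $\C$. By a \emph{tower} we mean an increasing continuous sequence of models $\bar P=\langle P_j\mid j\leq\alpha\rangle$ with $\alpha<\lambda^+$. Repetitions are allowed. Unlike the towers of \cite{ShVi} and \cite{Va}, ours have no designated elements, because their role is taken over by the following relation on models.

\begin{fact}[{\cite[II.6.34]{Sh}; see also \cite{JaSh}}]\label{NF}
If $\s$ is weakly successful, there is an $\Aut(\C)$-invariant relation $A\nf{P}B$, defined for models $P\lek A,B$, with these properties.
\begin{enumerate}
\item Symmetry and monotonicity: if $A\nf{P}B$ and $P\lek A'\lek A$, then $B\nf{P}A$ and $A'\nf{P}B$.
\item Existence: for all $P\lek A,B$ there is $f\in\Aut_P(\C)$ with $f(A)\nf{P}B$.
\item Uniqueness: if $A\nf{P}B$, $A'\nf{P}B$ and $f:A\cong_P A'$, then $f\cup\id_B$ extends to an automorphism of $\C$.
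\item Long transitivity: for towers indexed by $j\leq\alpha$, write $\bar P\trianglelefteq\bar A$ if $P_j\lek A_j$ for $j\leq\alpha$ and $A_j\nf{P_j}P_{j+1}$ for $j<\alpha$. If $\bar P\trianglelefteq\bar A$, then $A_j\nf{P_j}P_\alpha$ for all $j\leq\alpha$.
\item\label{respects} Compatibility with $\s$: if $A\nf{P}B$ and $a\in A$ has a basic type over $P$, then $\tp(a/B)$ does not fork over $P$.
\end{enumerate}
\end{fact}

We now assume, until the end of Section \ref{sec:main}, that $\s$ is weakly successful. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item\label{extension} If $A\nf{P}B$ and $A\lek A^+$, then $f(A^+)\nf{P}B$ for some $f\in\Aut_A(\C)$.
\item\label{grid} If $\langle P_j\mid j\leq\alpha\rangle$ is a tower and $A\nf{P_0}P_\alpha$, then $\bar P\trianglelefteq\bar A$ for some tower $\bar A$ with $A_0=A$.
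\item\label{domination} If $(P,Q,e)$ is a uniqueness triple, $P\lek R$, and $\tp(e/R)$ does not fork over $P$, then $Q\nf{P}R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{extension}) Take $g\in\Aut_P(\C)$ with $g(A^+)\nf{P}B$. By monotonicity and uniqueness there is $h\in\Aut_B(\C)$ such that $h\circ g$ is the identity on $A$. Let $f=h\circ g$.

(\ref{grid}) We build a tower $\bar A'$ and an increasing continuous sequence of embeddings $g_j:P_j\to A'_j$, starting from $A'_0=A$ and $g_0=\id$. Given $g_j$, use existence and symmetry to extend it to $g_{j+1}:P_{j+1}\to\C$ with $A'_j\nf{g_j(P_j)}g_{j+1}(P_{j+1})$. Let $A'_{j+1}$ contain both sides. At limits take unions. Long transitivity gives $A\nf{P_0}g_\alpha(P_\alpha)$. By symmetry and uniqueness, $g_\alpha^{-1}\cup\id_A$ extends to an automorphism $h$. Put $A_j=h(A'_j)$.

(\ref{domination}) Take $f\in\Aut_P(\C)$ with $f(Q)\nf{P}R$. Then $\tp(f(e)/R)$ does not fork over $P$. So $Q$ and $f(Q)$ are conjugate over $R$, and invariance applies.
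\end{proof}

\section{Towers and the Saturated Model}\label{sec:towers}

Local character, as an axiom of $\s$, applies only to single elements with basic types. In this section we extend it to all finite tuples by passing through a tower of models of cardinality $\lambda^+$.

For a model $D$, let $b(D)$ be the least element of $\C$ whose type over $D$ is basic. It exists by density.

\begin{lemma}\label{exhaust}
If $\langle D_t\mid t<\lambda^+\rangle$ is an increasing continuous sequence of models with $b(D_t)\in D_{t+1}$ for all $t$, then its union is $\C$.
\end{lemma}

\begin{proof}
Let $D$ be the union and suppose $c\in\C\setminus D$. For a club of $t<\lambda^+$, the ordinal $t$ is the universe of a model $C_t$, $c<t$, and $D\cap C_t=D_t$. For such a $t$ the model $C_t$ properly extends $D_t$, so density gives $b(D_t)<t$. Then $b(D_t)\in D\cap C_t=D_t$. This is impossible, since basic types are not algebraic.
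\end{proof}

\begin{proposition}\label{absorb}
Let $\langle P_j\mid j\leq\delta\rangle$ be a tower with $\delta$ a limit ordinal, and let $\bar c$ be a finite tuple from $\C$. There are $j<\delta$ and a model $A$ containing $P_j$ and $\bar c$ such that $A\nf{P_j}P_\delta$.
\end{proposition}

\begin{proof}
We define towers $\bar P^t=\langle P^t_j\mid j\leq\delta\rangle$ for $t<\lambda^+$ so that:
\begin{enumerate}
\item $\bar P^0=\bar P$, and $P^t_j=\bigcup_{u<t}P^u_j$ when $t$ is a limit;
\item $\bar P^t\trianglelefteq\bar P^{t+1}$;
\item $b(P^t_\delta)\in P^{t+1}_\delta$.
\end{enumerate}
A levelwise union of towers is continuous, so there is nothing to do at limit stages.

Suppose $\bar P^t$ is given, and let $b=b(P^t_\delta)$. By local character and monotonicity there is a successor ordinal $k<\delta$ such that $\tp(b/P^t_\delta)$ does not fork over $P^t_k$. Choose a uniqueness triple $(P^t_k,Q,b)$. Lemma \ref{basic}(\ref{domination}) gives $Q\nf{P^t_k}P^t_\delta$. By Lemma \ref{basic}(\ref{grid}), the tower $\langle P^t_j\mid k\leq j\leq\delta\rangle$ has a $\trianglelefteq$-extension $\langle P^{t+1}_j\mid k\leq j\leq\delta\rangle$ with $P^{t+1}_k=Q$. For $j<k$ let $P^{t+1}_j=P^t_j$. The resulting sequence is continuous because $k$ is a successor. It $\trianglelefteq$-extends $\bar P^t$ because $P\nf{P}B$ always holds, by existence. This finishes the construction.

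By Lemma \ref{exhaust}, $\bigcup_{t<\lambda^+}P^t_\delta=\C$. Hence $\bar c$ lies in $P^t_j$ for some $t<\lambda^+$ and $j<\delta$. For each $u<t$, long transitivity and symmetry give $P^u_\delta\nf{P^u_j}P^{u+1}_j$. In other words,
\[
\langle P^u_j\mid u\leq t\rangle\trianglelefteq\langle P^u_\delta\mid u\leq t\rangle .
\]
Long transitivity, applied now to these two towers, yields $P_\delta\nf{P_j}P^t_j$. So $A=P^t_j$ is as required.
\end{proof}

\section{Long Morley Sequences: warm-up}\label{sec:warm-up}

Fix a model $M$ and a basic type $p$ over $M$. All models in this section and the next extend $M$. We write $p|P$ for the non-forking extension of $p$ to $P$. The following notion is a special case of the independent sequences studied in \cite[III.5]{Sh}, \cite{JaSi} and \cite{BV-frames}.

\begin{definition}
A tuple $(a_0,\dots,a_{n-1})$ is \emph{Morley over $P$} if there are models $P=R_0\lek\dots\lek R_n$ such that, for each $l<n$, $a_l$ lies in $R_{l+1}$ and realizes $p|R_l$. A sequence indexed by a set of ordinals is Morley over $P$ if all of its finite subsequences are.
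\end{definition}

If $P\lek P'$, a tuple that is Morley over $P'$ is Morley over $P$: replace the first model of the witness by $P$.

\begin{lemma}\label{conjugate}
Any two tuples of the same finite length that are Morley over $P$ are conjugate over $P$.
\end{lemma}

\begin{proof}
Let $\bar a$ and $\bar a'$ have witnesses $\bar R$ and $\bar R'$. Arguing by induction on $m$, suppose that after applying an automorphism over $P$ we have $a_l=a'_l$ for $l<m$. Take a model $R$ containing $R_m\cup R'_m$ and a realization $a$ of $p|R$. Then $a_m$ is conjugate to $a$ over $R_m$, and $a$ is conjugate to $a'_m$ over $R'_m$. The composite automorphism sends $a_m$ to $a'_m$ and fixes $P$ and $a_0,\dots,a_{m-1}$.
\end{proof}

\begin{lemma}\label{criterion}
Let $P\lek P'$ and let the finite tuple $\bar a$ be Morley over $P$. Then $\bar a$ is Morley over $P'$ if and only if $A\nf{P}P'$ for some model $A$ containing $P$ and $\bar a$.
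\end{lemma}

\begin{proof}
Let $R_0\lek\dots\lek R_n$ witness that $\bar a$ is Morley over $P$.

Suppose $A$ exists. Apply Lemma \ref{basic}(\ref{extension}) to a model containing $A\cup R_n$. After moving the witness over $A$, we may assume that $R_n\nf{P}P'$. By symmetry and Lemma \ref{basic}(\ref{grid}) there is $\bar R'$ with $\bar R\trianglelefteq\bar R'$ and $R'_0=P'$. Since $R_{l+1}\nf{R_l}R'_l$, the type of $a_l$ over $R'_l$ does not fork over $R_l$. By transitivity it is $p|R'_l$. So $\bar R'$ witnesses that $\bar a$ is Morley over $P'$.

Conversely, suppose $\bar a$ is Morley over $P'$. Take $f\in\Aut_P(\C)$ with $f(R_n)\nf{P}P'$. By the first part, $f(\bar a)$ is Morley over $P'$. Lemma \ref{conjugate} gives $g\in\Aut_{P'}(\C)$ with $g(f(\bar a))=\bar a$. Let $A=g(f(R_n))$.
\end{proof}

Uniqueness triples enter the argument through the next lemma. It provides a single model containing $e$ which works for all tuples at once.

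\begin{lemma}\label{uniform}
Let $(P,Q,e)$ be a uniqueness triple. If a finite tuple $\bar a$ is Morley over some model containing $P$ and $e$, then it is Morley over $Q$.
\end{lemma}

\begin{proof}
Let $P'$ be such a model. By Lemma \ref{criterion} there is $A$ containing $P$ and $\bar a$ with $A\nf{P}P'$. By symmetry and Fact \ref{NF}(\ref{respects}), $\tp(e/A)$ does not fork over $P$. Hence $Q\nf{P}A$ by Lemma \ref{basic}(\ref{domination}), and Lemma \ref{criterion} applies again.
\end{proof}

By a \emph{tail} of $\langle a_i\mid i<\lambda^+\rangle$ we mean $\langle a_i\mid\alpha\leq i<\lambda^+\rangle$ for some $\alpha<\lambda^+$.

\begin{proposition}\label{one step}
If $\langle a_i\mid i<\lambda^+\rangle$ is Morley over $P$ and $(P,Q,e)$ is a uniqueness triple, then some tail of the sequence is Morley over $Q$.
\end{proposition}

\begin{proof}
Suppose not. Then there are finite subsequences $\bar b_0,\bar b_1,\dots$, each lying entirely before the next, none of which is Morley over $Q$. Their concatenation $\langle c_n\mid n<\omega\rangle$ is Morley over $P$.

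We choose models $P=R_0\lek R_1\lek\cdots$ such that $c_n\in R_{n+1}$ and $\langle c_m\mid m\geq n\rangle$ is Morley over $R_n$. Given $R_n$, let $(R_n,R_{n+1},c_n)$ be a uniqueness triple. If $\bar d$ is a finite subsequence of $\langle c_m\mid m>n\rangle$, then $(c_n,\bar d)$ is Morley over $R_n$. So $\bar d$ is Morley over the second model of a witness for this, and that model contains $R_n$ and $c_n$. By Lemma \ref{uniform}, $\bar d$ is Morley over $R_{n+1}$.

Let $P_k=R_n$, where $c_n$ is the first entry of $\bar b_k$. Then $\bar b_k$ is Morley over $P_k$ and lies in $P_{k+1}$. Put $P_\omega=\bigcup_{k<\omega}P_k$. By Proposition \ref{absorb} there are $k<\omega$ and a model $A$ containing $P_k$ and $e$ with $A\nf{P_k}P_\omega$. By symmetry and Lemma \ref{criterion}, $\bar b_k$ is Morley over $A$. By Lemma \ref{uniform} it is Morley over $Q$, contrary to its choice.
\end{proof}

\section{Long Morley Sequences}\label{sec:main}

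We deduce Theorem \ref{main theorem} from the full analogue of the first-order fact with which we began.

\begin{theorem}\label{tail theorem}
Let $\s$ be a weakly successful good $\lambda$-frame. If $\langle a_i\mid i<\lambda^+\rangle$ is Morley over $M$, then for every model $N$ extending $M$, some tail of the sequence is Morley over $N$.
\end{theorem}

\begin{proof}
Choose an increasing continuous sequence of models $\langle P_t\mid t<\lambda^+\rangle$ such that $P_0=M$ and each $(P_t,P_{t+1},b(P_t))$ is a uniqueness triple. By Lemma \ref{exhaust} its union is $\C$, so $N\lek P_t$ for some $t$. It is therefore enough to find, for each $t<\lambda^+$, an ordinal $\alpha_t<\lambda^+$ such that $\langle a_i\mid \alpha_t\leq i<\lambda^+\rangle$ is Morley over $P_t$.

Take $\alpha_0=0$. Proposition \ref{one step} gives $\alpha_{t+1}$ from $\alpha_t$. For a limit ordinal $t$, let $\alpha_t=\sup_{u<t}\alpha_u$, and consider a finite subsequence $\bar a$ of the corresponding tail. Proposition \ref{absorb} gives $u<t$ and a model $A$ containing $P_u$ and $\bar a$ with $A\nf{P_u}P_t$. Since $\bar a$ is Morley over $P_u$, Lemma \ref{criterion} shows that it is Morley over $P_t$.
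\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Suppose that $M_i$, $N_i$, $p$ and $a_{i+1}$ are as in Definition \ref{goodplus}. We may assume that $\bigcup_{i<\lambda^+}N_i\lek\C$. Let $M=M_0$. For $i_0<\dots<i_{n-1}$, the models
\[
M_0\lek M_{i_1+1}\lek\dots\lek M_{i_{n-1}+1}\lek M_{i_{n-1}+2}
\]
witness that $(a_{i_0+1},\dots,a_{i_{n-1}+1})$ is Morley over $M_0$. By Theorem \ref{tail theorem}, $a_{i+1}$ realizes $p|N_0$ for all sufficiently large $i$. This contradicts the second clause of Definition \ref{goodplus}.
\end{proof}

For $M^*,N^*\in\K_{\lambda^+}$, one writes $M^*\preceq^{\NF}N^*$ if they are the unions of increasing continuous chains $\langle M_i\mid i<\lambda^+\rangle$ and $\langle N_i\mid i<\lambda^+\rangle$ in $\K_\lambda$ with $N_i\nf{M_i}M_{i+1}$ for all $i$. A weakly successful frame is \emph{successful} if this relation satisfies the smoothness axiom on the saturated models of cardinality $\lambda^+$. Shelah proved the conclusion of the next corollary for frames that are both successful and good$^+$ (\cite[III.1]{Sh}; see \cite[Section 2]{BV-HS}). Theorem \ref{main theorem} removes the second assumption.

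\begin{corollary}\label{successor}
If $\s$ is a successful good $\lambda$-frame on $\K$, then $\preceq^{\NF}$ and $\lek$ coincide on the saturated models of cardinality $\lambda^+$. These models, ordered by $\lek$, carry a good $\lambda^+$-frame.
\end{corollary}

\section{A Good Frame That Is Not Good$^+$}\label{sec:example}

We drop the conventions of the previous sections and fix an infinite cardinal $\lambda$. The idea of the example is to let a type fork because a certain finite subset of $\lambda$ has odd size. This parity can be read from all $\lambda$ coordinates together, but not if one coordinate is missing.

Sets are identified with their characteristic functions, so $+$ denotes symmetric difference. Let $G$ be the group of finite subsets of $\lambda$ of even size.

\begin{definition}
A \emph{system} is a structure consisting of the following pairwise disjoint sets, with the indicated actions and pairing.
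\begin{enumerate}
\item Sets $E$ and $B$, each of cardinality at least $\lambda$.
\item For $e\in E$ and $k<\lambda$, a nonempty set $X_{e,k}$ on which $[B]^{<\omega}$ acts simply transitively.
\item For $e\in E$ and $b\in B$, a nonempty set $Y_{e,b}$ on which $G$ acts simply transitively.
\item For $y\in Y_{e,b}$ and $x\in X_{e,k}$, a value $\langle y,x\rangle\in\mathbb{Z}/2\mathbb{Z}$, subject to
\[
\langle y+g,\,x+F\rangle=\langle y,x\rangle+g(k)+F(b)\qquad(g\in G,\ F\in[B]^{<\omega}).
\]
\end{enumerate}
\end{definition}

The vocabulary is relational and has cardinality $\lambda$. It has predicates for $E$, for $B$, for $\bigcup_{e,b}Y_{e,b}$ and for each $\bigcup_eX_{e,k}$. It has relations for the pairing, for the graphs of the projections to $E$ and $B$, for the graph of $(x,b)\mapsto x+\{b\}$, and for the graph of each map $y\mapsto y+g$.

A \emph{section over $e$} is an element $\sigma\in\prod_{k<\lambda}X_{e,k}$. For $y\in Y_{e,b}$ put
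\[
y\cdot\sigma=\{k<\lambda\mid\langle y,\sigma(k)\rangle=1\}.
\]
Thus $(y+g)\cdot\sigma=y\cdot\sigma+g$. Call $\sigma$ \emph{admissible} if $y\cdot\sigma$ is finite for every $b\in B$ and $y\in Y_{e,b}$. In that case the parity of $|y\cdot\sigma|$ depends only on $b$, and we let $O(\sigma)$ be the set of $b$ for which it is odd. Two sections over $e$ differ in each coordinate by a finite subset of $B$. So for admissible $\sigma,\sigma'$ over the same $e$, the sets $O(\sigma)$ and $O(\sigma')$ differ in at most $\lambda$ elements.

Suppose a system $M$ is a substructure of a system $N$. Then $Y^M_{e,b}=Y^N_{e,b}$ for $e,b\in M$. If $e\in E^M$, $b\in B^N\setminus B^M$ and $y\in Y^N_{e,b}$, then $y\cdot\sigma$ is the same for all sections $\sigma$ of $M$ over $e$. Denote this set by $y\cdot M$.

\begin{definition}
Let $\K$ be the class of systems in which there is an admissible section over every $e$, and $|O(\sigma)\cap O(\sigma')|\leq\lambda$ whenever $\sigma,\sigma'$ are admissible sections over distinct elements of $E$.

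For $M,N\in\K$, let $M\lek N$ if $M$ is a substructure of $N$ and, for every $b\in B^N\setminus B^M$:
\begin{enumerate}
\item $y\cdot M$ is finite for all $e\in E^M$ and $y\in Y^N_{e,b}$;
\item there is at most one $e\in E^M$ for which these sets have odd size.
\end{enumerate}
The \emph{color} $c_M(b)$ is this $e$ if it exists, and is the symbol $*$ otherwise.
\end{definition}

If $M\subseteq M'\subseteq N$ are systems, $e\in E^M$, $b\in B^N\setminus B^{M'}$ and $y\in Y^N_{e,b}$, then
\begin{equation}\label{trace}
y\cdot M=y\cdot M'.
\end{equation}
In particular, when $M\lek M'\lek N$, the color $c_M(b)$ equals $c_{M'}(b)$ if the latter lies in $M$, and is $*$ otherwise.

\begin{proposition}
$\K$ is an AEC with $\LS(\K)=\lambda$.
\end{proposition}

\begin{proof}
Transitivity of $\lek$ follows from (\ref{trace}), and coherence is immediate from the definition.

Let $N$ be the union of a $\lek$-chain $\langle N_i\rangle$. It is a system, and each pair $N_i\subseteq N$ satisfies the two clauses defining $\lek$. So an admissible section of $N_i$ is admissible in $N$. For two such sections over distinct elements, $O(\sigma)\cap O(\sigma')$ is the same in $N$ as in $N_i$. Hence $N\in\K$ and $N_i\lek N$. If $N_i\lek N'$ for all $i$, then $N\lek N'$ by (\ref{trace}), because any two elements of $E^N$ lie in a common $N_i$.

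Finally, let $A\subseteq N\in\K$, and fix an admissible section $\sigma_e$ over each $e\in E^N$. For $E_0\subseteq E^N$ and $B_0\subseteq B^N$, let $N[E_0,B_0]$ consist of $E_0$, $B_0$, the sets $Y_{e,b}$ for $(e,b)\in E_0\times B_0$, and the elements $\sigma_e(k)+F$ for $e\in E_0$, $k<\lambda$ and $F\in[B_0]^{<\omega}$. We can choose $E_0$ and $B_0$, of cardinalities between $\lambda$ and $|A|+\lambda$, so that $A\subseteq N[E_0,B_0]$ and $O(\sigma_e)\cap O(\sigma_{e'})\subseteq B_0$ for distinct $e,e'\in E_0$. Then $N[E_0,B_0]\lek N$.
\end{proof}

To classify extensions we use a variant of the solutions of \cite{HS} and \cite{BK}. A \emph{chart} of $N$ is a choice of sections $\sigma_e$ and elements $y_{e,b}\in Y_{e,b}$ such that $y_{e,b}\cdot\sigma_e\subseteq\{0\}$ for all $e$ and $b$. Its \emph{pattern} is the set $S$ of pairs $(e,b)$ with $y_{e,b}\cdot\sigma_e=\{0\}$. The pairing is then given by
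\begin{equation}\label{formula}
\langle y_{e,b}+g,\ \sigma_e(k)+F\rangle=g(k)+F(b)+
\begin{cases}1&\text{if $k=0$ and $(e,b)\in S$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So, given charts of two systems, any bijections between their sets $E$ and $B$ that match the patterns extend to an isomorphism that matches the charts. Conversely, (\ref{formula}) defines a system for any $E$ and $B$ of cardinality at least $\lambda$ and any $S\subseteq E\times B$. This system is in $\K$ if $|B|=\lambda$ or $S=\emptyset$. In particular $\K$ has arbitrarily large models.

\begin{lemma}\label{charts}
Every $M\in\K_\lambda$ has a chart with empty pattern. If $M\lek N\in\K_\lambda$, any such chart extends to a chart of $N$ with pattern
\[
\{(c_M(b),b)\mid b\in B^N\setminus B^M,\ c_M(b)\neq *\}.
\]
Moreover, given one element of some $X_{e,k}$ or $Y_{e,b}$ with $e\in E^N\setminus E^M$, we may require it to be $\sigma_e(k)$ or $y_{e,b}$, respectively.
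\end{lemma}

\begin{proof}
Let $N\in\K_\lambda$, $e\in E^N$ and $x\in X_{e,k}$. Changing one value of an admissible section leaves it admissible, so there is an admissible $\sigma$ with $\sigma(k)=x$. Fix an injection $b\mapsto k_b$ from $B^N$ into $\lambda\setminus\{k\}$. For each $b\in O(\sigma)$, replace $\sigma(k_b)$ by $\sigma(k_b)+\{b\}$. For $y\in Y_{e,b}$ this changes $y\cdot\sigma$ by $\{k_b\}$ if $b\in O(\sigma)$, and leaves it unchanged otherwise. The new section $\sigma_e$ is therefore admissible, with $O(\sigma_e)=\emptyset$ and $\sigma_e(k)=x$. Using the action of $G$, choose each $y_{e,b}$ so that $y_{e,b}\cdot\sigma_e=\emptyset$.

If instead an element $y\in Y_{e,b}$ is prescribed, go on to add $\{b\}$ to $\sigma_e(l)$ for each of the finitely many $l\in y\cdot\sigma_e$. This affects the pairing only on $Y_{e,b}$, and allows us to take $y_{e,b}=y$.

Doing this in $M$ for all $e\in E^M$ proves the first statement. For the second, do it in $N$ for all $e\in E^N\setminus E^M$. For $e\in E^M$ and $b\notin B^M$, use the action of $G$ to make $y_{e,b}\cdot M$ equal to $\{0\}$ if $c_M(b)=e$, and to $\emptyset$ otherwise.
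\end{proof}

It follows that $\K$ is categorical in $\lambda$. Now let $N,N'\in\K_\lambda$ extend $M$, with charts as in Lemma \ref{charts} extending the same chart of $M$. An injection $E^N\setminus E^M\to E^{N'}\setminus E^M$ and a color-preserving injection $B^N\setminus B^M\to B^{N'}\setminus B^M$ extend to an embedding over $M$ that respects the charts. It is a $\K$-embedding, because each $b$ occurs in at most one pair of the pattern. By (\ref{formula}), $M$ has an extension in $\K_\lambda$ with $\lambda$ new elements of $E$ and $\lambda$ new elements of $B$ of each color, and this extension is universal over $M$. Thus $\K_\lambda$ has amalgamation, joint embedding and no maximal models, its unique member is superlimit, and $\K$ is stable in $\lambda$.

We next list the types. For $M\lek N$ in $\K_\lambda$ and $a\in N\setminus M$, define the \emph{support} and the \emph{description} of $a$ over $M$ as follows. The description records which case applies, along with the data stated.
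\begin{enumerate}
\item If $a\in E$, the support is $\{a\}$, and there are no further data.
\item If $a\in B$, the support is $\{a\}$, and we record $c_M(a)$.
\item If $a\in X_{e,k}$ with $e\notin M$, the support is $\{e\}$, and we record $k$.
\item If $a\in X_{e,k}$ with $e\in M$, then $a=x+F$ for unique $x\in M$ and nonempty finite $F\subseteq B^N\setminus B^M$. The support is $F$. We record $x$ and the colors of the members of $F$, with multiplicity.
\item If $a\in Y_{e,b}$, the support is $\{e,b\}\setminus M$. We record $b$ if $b\in M$, and $c_M(b)$ if not. If $e\in M$, we also record $e$ and $a\cdot M$.
\end{enumerate}
Descriptions are preserved by $\K$-embeddings over $M$. Conversely, two elements with the same description have the same Galois type over $M$. To see this, choose charts by Lemma \ref{charts}, prescribing the given elements in cases 3 and 5 when $e\notin M$. Then embed both models into the universal extension so that the supports are matched. The two elements have the same image.

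The finitely many elements of $M$ that occur in a description will be called the \emph{parameters} of the type. Declare all non-algebraic types basic. For $M\lek M'$ in $\K_\lambda$, say that a basic type over $M'$ \emph{does not fork over $M$} if its parameters lie in $M$.

\begin{proposition}\label{frame}
This defines a type-full good $\lambda$-frame on $\K$.
\end{proposition}

\begin{proof}
Only the axioms on non-forking remain to be checked. Inspection of the five cases, using (\ref{trace}), shows the following.
\begin{itemize}
\item[$(\dagger)$] If $\tp(a/M';N)$ does not fork over $M$, then $a$ has the same support and description over $M$ as over $M'$.
\end{itemize}
Invariance is clear, and $(\dagger)$ gives monotonicity, transitivity and uniqueness. Every description realized over $M$ is also realized over $M'$. Indeed, all colors can be realized as often as we like, and the only constraint on the finite set $a\cdot M'$ in case 5 is that its size be odd exactly when the color is $e$. This gives existence. Local character holds because a type has finitely many parameters, and continuity follows from this and $(\dagger)$.

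For symmetry, let $M\lek M_1\lek N$ with $a_1\in M_1\setminus M$, and suppose that $\tp(a_2/M_1;N)$ does not fork over $M$. The support of $a_1$ over $M$ is contained in $M_1$. By $(\dagger)$, the support of $a_2$ over $M$ is disjoint from $M_1$. So the two supports are disjoint. Take a chart of $N$ over $M$ as in Lemma \ref{charts}, prescribing $a_2$ if it falls under case 3. Using the sections of this chart, let $M_2=N[E_0,B_0]$, where $E_0\cup B_0$ consists of $E^M\cup B^M$ and the support of $a_2$. Then $M\lek M_2\lek N$ and $a_2\in M_2$. The pattern shows that $c_{M_2}(b)=c_M(b)$ for all $b\in B^N\setminus B_0$. Since the support of $a_1$ is disjoint from $M_2$, the element $a_1$ lies outside $M_2$ and has the same description over $M_2$ as over $M$. So $\tp(a_1/M_2;N)$ does not fork over $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example theorem}]
We first show that the frame of Proposition \ref{frame} is not good$^+$. Let $\langle M_i\mid i<\lambda^+\rangle$ be increasing and continuous in $\K_\lambda$, with $M_{i+1}$ universal over $M_i$. Its union $M^*$ is saturated. Choose $a_{i+1}\in B^{M_{i+2}}\setminus M_{i+1}$ of color $*$ over $M_{i+1}$. Let $p$ be the type over $M_0$ of a new element of $B$ of color $*$. Then each $\tp(a_{i+1}/M_{i+1};M_{i+2})$ is a non-forking extension of $p$.

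Adjoin to $M^*$ a new element $e^*$ of $E$, together with sets $X_{e^*,k}$ and $Y_{e^*,b}$. Define their pairing by (\ref{formula}), with $(e^*,b)\in S$ exactly when $b$ is one of the elements $a_{i+1}$. Let $N_i$ consist of $M_i$, the element $e^*$, the elements $\sigma_{e^*}(k)+F$ for $k<\lambda$ and finite $F\subseteq B^{M_i}$, and the sets $Y_{e^*,b}$ for $b\in B^{M_i}$. These models lie in $\K_\lambda$ and form a continuous chain of substructures. We have $M_i\lek N_i$, because the two models have the same set $B$.

To see that $N_i\lek N_j$ for $i<j$, let $b\in B^{M_j}\setminus B^{M_i}$. All the relevant sets $y\cdot N_i$ are finite. If those for $e^*$ have odd size, then $b=a_{l+1}$ for some $l$ with $i\leq l+1$. In that case $c_{M_i}(b)=*$ by (\ref{trace}), so $e^*$ is the only element of $E^{N_i}$ that gives odd size. Otherwise, at most one element gives odd size because $M_i\lek M_j$.

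Each $a_{i+1}$ has color $e^*$ over $N_0$, and $e^*\notin M_0$. So $\tp(a_{i+1}/N_0;N_{i+2})$ is not a non-forking extension of $p$. This is the configuration forbidden by Definition \ref{goodplus}.

For the last assertion of the theorem, let $M\in\K_\lambda$ and $e\in E^M$. Let $N$ extend $M$ with $E^N=E^M$ and $B^N=B^M\cup\{b,b'\}$, where $b$ has color $*$ and $b'$ has color $e$. The types of $b$ and $b'$ over $M$ are distinct. Given $A\subseteq M$ with $|A|<\lambda$, pick $k\neq0$ with $A\cap X_{e,k}=\emptyset$. In the chart of Lemma \ref{charts}, replace $\sigma_e(k)$ by $\sigma_e(k)+\{b'\}$ and $y_{e,b'}$ by $y_{e,b'}+\{0,k\}$. The result is a chart of $N$ with empty pattern. With respect to it, the transposition of $b$ and $b'$ extends to an automorphism of $N$. This automorphism fixes $M\setminus X_{e,k}$ pointwise, so $b$ and $b'$ have the same Galois type over $A$.
\end{proof}

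\section{Concluding Remarks}

By Theorem \ref{main theorem}, the assumption good$^+$ may be deleted from any result about frames that are already assumed to be weakly successful, successful or $\omega$-successful. This applies to the structure theory of \cite[Chapter III]{Sh} and to its uses in \cite{ShV-multi} and \cite{V-spectrum}. Corollary \ref{successor} shows that, for a successful frame, the change of ordering in Shelah's construction of the successor frame is only apparent.

The two theorems together show that the frame of Section \ref{sec:example} is not weakly successful. Such frames therefore exist in every infinite cardinal, whereas those of \cite{BV-HS} live in the cardinals $\aleph_n$.

Shelah and Vasey \cite{ShV-aleph0} study classes that have amalgamation, joint embedding, no maximal models and stability in $\aleph_0$. They add the hypothesis that Galois types over countable models are determined by their finite restrictions. Theorem \ref{example theorem} for $\lambda=\aleph_0$ shows that this hypothesis does not follow from the others, even for a class that is categorical in $\aleph_0$ and has a type-full good $\aleph_0$-frame.

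We have not decided whether every weakly successful frame is successful. The limit step of Theorem \ref{tail theorem} uses the fact that a finite tuple appears at a bounded level of the tower in Proposition \ref{absorb}. A model need not do so, and so the proof does not extend as it stands from sequences of elements to sequences of models.

\end{document}
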